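\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MSO}{\ensuremath{\mathrm{MSO}}}
\newcommand{\MSOTC}{\ensuremath{\mathrm{MSO(TC)}}}
\newcommand{\CMSOTC}{\ensuremath{\mathrm{CMSO(TC)}}}
\newcommand{\FOTC}{\ensuremath{\mathrm{FO(TC)}}}
\newcommand{\LFP}{\ensuremath{\mathrm{FO(LFP)}}}
\newcommand{\TC}{\ensuremath{\mathrm{TC}}}
\newcommand{\NL}{\ensuremath{\mathrm{NL}}}
\newcommand{\NSPACE}{\ensuremath{\mathrm{NSPACE}}}
\newcommand{\mA}{\mathfrak A}
\newcommand{\mQ}{\mathfrak Q}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Lost}{\mathrm{Lost}}
\newcommand{\ans}{\mathrm{ans}}
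\newcommand{\spare}{\mathrm{sp}}
\newcommand{\tO}{\widetilde O}

\title{Canonization and bisimilarity in\\ monadic second-order transitive-closure logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monadic second-order transitive-closure logic, $\MSOTC$, describes computations whose state is a fixed number of sets. Ferrarotti, Van den Bussche and Virtema showed that it expresses the numeric predicates in $\NL$, and that it contains order-invariant $\MSO$ over unary vocabularies. We prove that, over every vocabulary, $\MSOTC$ defines a canonical ordered copy of every finite structure. It therefore expresses all $\NL$ queries on unordered structures, and it captures $\NSPACE(n)$ on $n$-element structures with at most exponentially many automorphisms. Together with a sublinear-space algorithm, our construction shows that bisimilarity is expressible in $\MSOTC$, which refutes a conjecture of the same authors. Their inclusion of order-invariant $\MSO$ extends to every class with at most exponentially many automorphisms. On all finite structures it fails for every vocabulary with a symbol of arity at least two, unless $\mathrm{NEXP}=\mathrm{PSPACE}$.
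\end{abstract}

\section{Introduction}

Monadic second-order transitive-closure logic, $\MSOTC$, adds to $\MSO$ an operator for reachability between tuples of sets. On an ordered structure with $n$ elements a set is a tape of $n$ bits, and the logic expresses exactly the queries decidable in nondeterministic space $O(n)$. Without an order its power is much less clear. A formula cannot guess an order, and a fixed number of sets cannot remove all the symmetries of a large structure.

Ferrarotti, Van den Bussche and Virtema~\cite{FVV} studied the unordered case. They proved that $\MSOTC$ can apply any predicate in nondeterministic logarithmic space, $\NL$, to the cardinalities of definable sets. They deduced that it is strictly stronger than order-invariant $\MSO$ over unary vocabularies, and asked about higher arities. They also asked whether some query of the fixpoint logic $\LFP$ lies outside $\MSOTC$, and conjectured that bisimilarity does. We know of no later progress on these questions.

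A unary structure is described up to isomorphism by a few cardinalities, which is why counting suffices there. Other structures have similar descriptions once their elements are arranged in a tree.

\begin{example}
Consider a graph consisting of $m$ disjoint triangles. For large $m$, any fixed number of sets treat two of the triangles alike, so no order is definable from them. Now take a tree whose root has $m$ children, each with three leaves. The graph is determined by the numbers $m$ and $3$, and by the rule that two leaves are adjacent when they are siblings. From these data one can write down a copy of the graph on $\{0,\dots,3m-1\}$ without ordering the graph itself.
\end{example}

We show that every finite structure has a tree of this kind that is definable in $\MSOTC$ from a fixed number of sets. This leads to the following results.

\begin{enumerate}
\item Over every vocabulary, $\MSOTC$ defines a canonical ordered copy of every finite structure (Theorem~\ref{thm:canon}).

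\item $\MSOTC$ expresses every $\NL$ query on unordered structures. More precisely, it expresses exactly the $\NL$ properties of a quotient formed by the tuples of sets up to automorphism. On structures with at most exponentially many automorphisms it captures $\NSPACE(n)$ (Theorem~\ref{thm:capture}).

\item Bisimilarity is expressible in $\MSOTC$, so the conjecture of~\cite{FVV} is false (Theorem~\ref{thm:bisim}). All of $\LFP$ is contained in $\MSOTC$ if and only if this holds on ordered structures (Theorem~\ref{thm:lfp}).

\item Order-invariant $\MSO$ is contained in $\MSOTC$ on every class with at most exponentially many automorphisms. The inclusion on all directed graphs would imply $\mathrm{NEXP}=\mathrm{PSPACE}$, while its failure would imply $\NL\neq\mathrm{NP}$ (Corollary~\ref{cor:inv} and Theorem~\ref{thm:inv}).
\end{enumerate}

Definable canonization is a standard route to capturing results for fixpoint logics on restricted graph classes~\cite{Grohe}. In the monadic setting the closest work is that of Blumensath and Courcelle~\cite{BC}, who study when $\MSO$ with set parameters can order the vertices of a graph. Canonical numbering of graphs and isomorphism of hypergraphs in time $2^{O(n)}$ are classical~\cite{CG,Luks}. The difficulty here is that only a fixed number of unordered sets can be stored. Our algorithm for bisimilarity rests on the interpolation technique of Cook and Mertz~\cite{CM}, applied to blocks of a computation in the manner of Williams~\cite{Williams}.

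Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:group} contains the combinatorial step, which Section~\ref{sec:canon} iterates to obtain canonization. Sections~\ref{sec:complexity}, \ref{sec:fix} and~\ref{sec:inv} treat space complexity, fixpoint logic and order-invariant $\MSO$. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Immerman} for descriptive complexity. Structures are finite, nonempty and relational; a distinguished element is treated as a singleton relation. We write $n$ for the number of elements of a structure $\mA$. A \emph{query} is an isomorphism-closed class of structures. Machines receive the usual encoding of a structure with respect to an arbitrary order. Space bounds count only the work tape and ignore constant factors. Logarithms are binary.

The logic $\MSOTC$ extends $\MSO$ by formulas $[\TC_{\vec X,\vec X'}\varphi](\vec Y,\vec Y')$, where the tuples consist of element and set variables. Such a formula says that $\vec Y'$ is reachable from $\vec Y$ by one or more $\varphi$-steps. The logic $\FOTC$ has element variables only. The logic $\CMSOTC$ extends $\MSOTC$ by \emph{counters}, which range over $\{0,\dots,n\}$. They may be quantified, bound by $\TC$, equated with cardinalities of definable sets, and tested by predicates that are decidable in $\NL$ when $n$ and the arguments are written in unary.

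\begin{theorem}[Immerman, see~\cite{Immerman}]\label{thm:imm}
On ordered structures, $\FOTC$ captures $\NL$.
\end{theorem}

\begin{theorem}[\cite{FVV}]\label{thm:fvv}
Every $\CMSOTC$-formula is equivalent to an $\MSOTC$-formula in which each free counter is represented by an arbitrary set of that cardinality.
\end{theorem}

We therefore use counters freely, and \emph{definable} refers to either logic. A string of length polynomial in $n$ is definable if its length and bits are, with positions given by tuples of counters. In the next lemma all formulas may have parameters.

\begin{lemma}\label{lem:transfer}
Suppose that a total preorder with $N>n$ classes is definable on the $k$-tuples of sets.
\begin{enumerate}
\item Every $\NL$ property of an ordered structure formed by these classes and definable relations on them is definable.
\item For a fixed nondeterministic machine and a constant $c$, it is definable whether the machine accepts a given definable string within space $c\log N$.
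\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, take the $\FOTC$-sentence given by Theorem~\ref{thm:imm} and replace its variables by tuples of sets. For the second, a $\TC$ along the successor relation matches the counter values with the first $n+1$ classes. The string thus becomes a relation on classes, and the first claim applies.
\end{proof}

\section{Grouping with a fixed number of sets}\label{sec:group}

Fix $a\geq 2$. A \emph{ranking} is a pair $S=(V,\preceq)$, where $V$ is a finite set and $\preceq$ is a total preorder on $V^a$. We write $\approx$ for the associated equivalence. An \emph{automorphism} of $S$ is a permutation $\pi$ of $V$ with $\pi(\vec x)\approx\vec x$ for all $\vec x\in V^a$. Two elements are \emph{twins} if their transposition is an automorphism. A structure of arity at most $a$ becomes a ranking with the same automorphisms when we fix an order on the atomic types of $a$-tuples.

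We shall partition every ranking with $|V|\geq2$ into groups of at least two elements, each of which is ordered up to twins.

\subsection{Set programs}

A \emph{set program} is a finite program whose registers hold subsets of $V$. Its assignments are
\[
X:=Y\cup Z,\qquad X:=V\setminus Y,\qquad X:=\mathrm{pick}(Y),
\]
where $\mathrm{pick}(Y)$ is an arbitrary singleton subset of $Y$, or $\emptyset$ if $Y$ is empty. It may branch on the tests $X=\emptyset$ and $\vec X\preceq\vec Y$. The latter holds if all $2a$ registers contain singletons whose elements are so related. Both assignments and tests are called \emph{instructions}. A program \emph{computes} a relation or function if, on every argument, every run halts with the correct answer.

A program can loop through a set by picking and deleting elements. It can therefore evaluate first-order formulas over computable relations, form the sets they define, and iterate such definitions. It can also represent numbers up to $|V|$ as cardinalities, compare them, and find distances in a computable graph.

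Some registers may be read-only \emph{advice}. We say that an object with a given property \emph{can be obtained} if there is a program which, on every ranking with $|V|\geq2$, computes such an object for some choice of advice. The program may depend only on $a$ and on the programs for objects already given.

\begin{lemma}\label{lem:choice}
Let $R\subseteq X\times Y$ be computable, where $X,Y\subseteq V$ and $R(x)\neq\emptyset$ for all $x\in X$. A function $f\colon X\to Y$ with $f(x)\in R(x)$ can be obtained. The additional advice consists of one subset of $X$ and one subset of $Y$.
\end{lemma}
\begin{proof}
Let $X_0=X$, and let $Z_0\subseteq Y$ be an inclusion-minimal set meeting all the sets $R(x)$. Given $X_i$ and $Z_i$, put
\[
D_i=\{x\in X_i : |R(x)\cap Z_i|=1\},\qquad X_{i+1}=X_i\setminus D_i .
\]
For $x\in D_i$, let $f(x)$ be the element of $R(x)\cap Z_i$. Choose a minimal $Z_{i+1}\subseteq Z_i$ that meets $R(x)$ for all $x\in X_{i+1}$. Minimality gives $f(D_i)=Z_i$, so the process exhausts $X$.

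The advice consists of $Z_0$ and $B=\bigcup_i\{x\in D_i: f(x)\in Z_{i+1}\}$. A program can follow the process because $Z_{i+1}=f(D_i\cap B)$.
\end{proof}

\subsection{Naming elements by other elements}

Let $x,y\notin T\subseteq V$. The set $T$ \emph{separates} $x$ and $y$ if some tuple in $(T\cup\{x\})^a$ changes its $\approx$-class when every occurrence of $x$ is replaced by $y$. For fixed $T$, not being separated is an equivalence relation on $V\setminus T$. We call $x$ and $y$ \emph{separable} if some set separates them. In that case a set of size at most $a-1$ does.

\begin{definition}
A \emph{naming} consists of functions $f_1,\dots,f_t\colon V\to V$ without fixed points, where $t\geq1$, and a total preorder $\sqsubseteq$ on $V$. Put $P(x)=\{f_1(x),\dots,f_t(x)\}$. Write $x\sim y$ if $x$ and $y$ are tied under $\sqsubseteq$ and $f_j(x)=f_j(y)$ for all $j$. The naming has \emph{defect $r$} if any two separable elements $x\sim y$ are separated by $P(x)\cup T$ for some $T$ with $|T|\leq r$.
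\end{definition}

The set $P(x)$ is constant on each $\sim$-class and disjoint from that class. The number $t$ will depend only on $a$.

\begin{lemma}\label{lem:defect}
From a computable naming of defect $r\geq1$, a naming of defect $r-1$ can be obtained.
\end{lemma}
\begin{proof}
For distinct $x\sim y$, let $\Sep(x,y)$ be the union of all $T\subseteq V\setminus\{x,y\}$ with $|T|\leq r$ such that $P(x)\cup T$ separates $x$ and $y$. For other pairs put $\Sep(x,y)=\emptyset$. These sets are computable. If $x\sim y$ are separable, then $\Sep(x,y)\neq\emptyset$, since an empty $T$ may be replaced by $\{f_1(x)\}$.

Starting with $X_0=V$, we remove elements in stages. Let $Z_i$ be a minimal set that meets every nonempty $\Sep(x,y)$ with $x,y\in X_i$, chosen inside $Z_{i-1}$ if $i>0$. Stop if $Z_i=\emptyset$. Call a pair $\{x,y\}\subseteq X_i$ \emph{$z$-private} if $\Sep(x,y)\cap Z_i=\{z\}$. By minimality, every $z\in Z_i$ has a private pair. Let $D_i$ be the union of all private pairs, and put $X_{i+1}=X_i\setminus D_i$.

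For $x\in D_i$, use Lemma~\ref{lem:choice} to choose $g(x)$ such that $\{x,g(x)\}$ is private, and let $f(x)$ be the element for which it is private. For the elements that are never removed, put $f(x)=g(x)=f_1(x)$. The new naming adds $f$ and $g$ to the old functions and refines $\sqsubseteq$ by the stage of removal, with the unremoved elements last.

We check its defect. Let $x,y$ be separable and equivalent in the new naming. They cannot both survive to the end, so they lie in the same $D_i$. Put $w=g(x)=g(y)$ and $z=f(x)=f(y)$. Take $z'\in\Sep(x,y)\cap Z_i$ and a set $T\ni z'$ as in the definition of $\Sep(x,y)$. If $w\notin T$, then $P(x)\cup T$ separates $w$ from $x$ or from $y$. Both $\{x,w\}$ and $\{y,w\}$ are $z$-private, so $z'=z$. Hence $T$ contains $w$ or $z$. These are values of the new functions, so the defect is $r-1$.

It remains to compute all stages from a fixed number of advice sets. We store the information about $Z_{i+1}$ in $D_i$. By two applications of Lemma~\ref{lem:choice}, choose for each $z\in Z_i$ first one end and then the other end of a $z$-private pair $e_z$. Distinct elements $z$ receive distinct pairs. Put $c=2^{r+2}$. The following claim adapts the forest argument in Bondy's theorem on induced subsets~\cite{Bondy}.

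\medskip\noindent\textbf{Claim.} Every $U\subseteq V$ contains at most $c|U|$ of the pairs $e_z$.

\smallskip\noindent\textbf{Proof of the claim.} Let $T_z\ni z$ witness that $z\in\Sep(e_z)$. Select each element of $V$ independently with probability $1/2$. Keep a pair $e_z\subseteq U$ if both its ends are selected and no element of $T_z$ is. Each pair is kept with probability at least $1/c$, so it suffices to show that the kept pairs form a forest.

Suppose that $e_z$ lies on a cycle of kept pairs. The cycle lies in one $\sim$-class, with common set $P$, and it avoids $P\cup T_z$. This set separates the ends of $e_z$, hence also the ends of another pair $e_{z'}$ on the cycle. Then $z\in\Sep(e_{z'})\cap Z_i=\{z'\}$, a contradiction. This proves the claim.

\medskip
Give each element of $D_i$ a list of $c$ slots. By the claim and Hall's theorem, we can assign distinct slots to the elements $z\in Z_i$ so that the slot of $z$ belongs to an end of $e_z$. The assignment is specified by $c+1$ subsets of $Z_i$, which give the end and the slot number. The choice of the pairs used two further subsets of $Z_i$. Call these $c+3$ sets the \emph{key} of stage $i$.

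In the slot of $z$ we write $c+4$ bits, saying whether $z$ belongs to $Z_{i+1}$ and to each set of the next key. The contents of all slots form $c(c+4)$ subsets of $D_i$. The remaining advice for the three uses of Lemma~\ref{lem:choice} at this stage also consists of subsets of $D_i$. Since the $D_i$ are disjoint, we can take the union of each of these sets over all stages. These unions, together with $Z_0$ and the first key, are the advice.

A program holding $X_i$, $Z_i$ and the current key computes $D_i$ and intersects the advice with it. It then computes $f$, $g$ and the slots, and reads off $Z_{i+1}$ and the next key. Thus it can follow the whole process.
\end{proof}

\subsection{Forming the groups}

A \emph{grouping} is a partition of $V$ into \emph{groups}, together with a partition of each group into a sequence of at least two nonempty \emph{cells}. Each cell must consist of pairwise twins. The first cell of a group must be a singleton, whose element is the \emph{centre}. We use depth-first forests below as Courcelle does for defining orientations~\cite{Courcelle}.

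\begin{lemma}\label{lem:group}
A grouping can be obtained.
\end{lemma}
\begin{proof}
Two marked elements give a function without fixed points, and hence a naming of defect $a-1$. Lemma~\ref{lem:defect} reduces the defect to $0$. Refine $\sqsubseteq$ lexicographically by the $\approx$-classes of the $a$-tuples formed from $x,f_1(x),\dots,f_t(x)$. Now no two elements of a $\sim$-class are separable.

A class with more than $a$ elements consists of twins. To see this, let $x,y$ belong to it. Their transposition preserves the $\approx$-class of any tuple containing at most one of them. If a tuple $\vec u(x,y)$ contains both, choose $w$ in the class but outside the tuple. Then
\[
\vec u(x,y)\approx\vec u(w,y)\approx\vec u(w,x)\approx\vec u(y,x).
\]
We split the smaller classes into singletons using $a$ advice sets. Every class now consists of twins.

Consider the graph on $V$ that joins any two elements of the same $P(x)$, and take a depth-first spanning forest. Its parent relation is computable from the $t^2$ advice sets
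\[
\{x : f_l(x)\text{ is the parent of }f_j(x)\}.
\]
Each $P(x)$ is a clique and so lies on one branch. Let $h(x)$ be its deepest element. Then $h(x)\neq x$, and $f_j(x)$ is determined by its depth and by $h(x)$. Preorder each fibre of $h$ lexicographically by the depths of $f_1(x),\dots,f_t(x)$, and then by $\sqsubseteq$. Tied elements are twins.

The edges $\{x,h(x)\}$ cover $V$. A minimal subfamily that still covers $V$ is a disjoint union of stars with at least two vertices each. Give its edges and its centres as advice, using one set for each. The stars are the groups. In a star with centre $c$, every leaf other than $h(c)$ lies in $h^{-1}(c)$. Its cells are $\{c\}$, then $\{h(c)\}$ if this is a leaf of the star, and then the classes of the remaining leaves in the preorder of the fibre.
\end{proof}

\section{MSO(TC) canonizes all finite structures}\label{sec:canon}

Fix a vocabulary $\tau$ of arity at most $a$. We contract the groups to their centres and repeat, as in Bor\r{u}vka's algorithm. This produces the tree promised in the introduction.

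\subsection{Skeletons}

Consider a rooted tree whose leaves are the elements of $\mA$, all at the same depth $d\leq\log n$, and whose non-root nodes have labels in $\{1,\dots,n\}$. Siblings may have equal labels. The \emph{address} of a node is the sequence of labels on the path from the root to it. The \emph{pattern} of a tuple of leaves consists of their addresses and the depths of their pairwise lowest common ancestors.

\begin{definition}
Such a tree is a \emph{skeleton} of $\mA$ if
\begin{enumerate}
\item[(S1)] nodes with the same address have equally many children with each label, and
\item[(S2)] $a$-tuples of leaves with the same pattern have the same atomic type in $\mA$.
\end{enumerate}
\end{definition}

Assume (S1). For a leaf address $\alpha$, let $m_i(\alpha)$ be the number of children labelled $\alpha_i$ of a node with address $\alpha_1\cdots\alpha_{i-1}$. Numbering equally labelled siblings in any way identifies the leaves with the \emph{codes}
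\begin{equation}\label{eq:code}
(\alpha,j_1,\dots,j_d),\qquad 0\leq j_i<m_i(\alpha).
\end{equation}
Two such numberings differ by a label-preserving automorphism of the tree. Given a tuple, we may number siblings in the order in which the tuple first visits them, and then its codes depend only on its pattern. So the patterns are exactly the orbits of tuples under the label-preserving automorphisms. Condition (S2) says that these automorphisms are automorphisms of $\mA$.

Let $S=(V,\preceq)$ be a ranking with a grouping, and let $V'$ be the set of centres. A \emph{shape} consists of an equality type of $a$-tuples and, for each $p\leq a$, numbers $j_p\leq a$ and $l_p\leq|V|$. A tuple $\vec x$ has this shape \emph{over} $\vec c\in(V')^a$ if it has that equality type and each $x_p$ lies in cell $l_p$ of the group of $c_{j_p}$. As cells consist of twins, all tuples with the same shape over $\vec c$ are $\approx$-equivalent.

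The \emph{profile} of $\vec c$ lists the cell sizes of the groups of $c_1,\dots,c_a$. It then lists, for each shape, the $\approx$-class of the tuples with that shape over $\vec c$, or a blank if there are none. Comparing profiles lexicographically gives a ranking $S'=(V',\preceq')$, the \emph{contraction} of $S$. If the grouping is computable, then so is $\preceq'$, by a loop over the shapes.

Let $S_0$ be the ranking of $\mA$. As long as $S_i=(V_i,\preceq_i)$ has at least two elements, group it by Lemma~\ref{lem:group} and let $S_{i+1}$ be its contraction. We reach $|V_d|=1$ with $d\leq\log n$. The \emph{contraction tree} has the nodes $(i,x)$ with $x\in V_i$. The parent of $(i,x)$ is $(i+1,c)$, where $c$ is the centre of the group of $x$, and its label is the number of the cell of $x$.

\begin{lemma}\label{lem:skeleton}
The contraction tree is a skeleton.
\end{lemma}
\begin{proof}
If $(i,x)$ and $(i,y)$ have the same address, then $(x,\dots,x)\approx_i(y,\dots,y)$. This follows by induction from the root, since the two constant tuples have the same shape over tuples with equal profiles. Profiles include cell sizes, so (S1) holds.

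A label-preserving automorphism of the tree induces a permutation $\pi_i$ of each $V_i$, and $\pi_d$ is the identity. Suppose that $\pi_{i+1}$ is an automorphism of $S_{i+1}$. Let $\vec x\in V_i^a$, and let $\vec c$ be its tuple of centres. A shape of $\vec x$ over $\vec c$ is also a shape of $\pi_i(\vec x)$ over $\pi_{i+1}(\vec c)$. These two tuples of centres have equal profiles, so $\vec x\approx_i\pi_i(\vec x)$. By induction $\pi_0$ is an automorphism of $\mA$, which gives (S2).
\end{proof}

Composing the definitions of the $S_i$ directly would require new variables at every level. We avoid this by keeping the registers of each level in elements discarded at the level before.

\begin{lemma}\label{lem:definable}
There are formulas with set parameters $\vec Y$ which, in every $\tau$-structure, define a skeleton for some value of $\vec Y$. It is also definable whether a given value of $\vec Y$ yields a skeleton.
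\end{lemma}
\begin{proof}
With one more advice set, mark in each group of $S_i$ an element other than the centre. Write $\spare_i(c)$ for the marked element in the group of $c$. The maps $\spare_i\colon V_{i+1}\to V_i\setminus V_{i+1}$ are injective and have pairwise disjoint images. Fixed set programs, with $q$ advice registers in total, compute on $S_i$ the grouping, $V_{i+1}$, $\spare_i$ and $\preceq_{i+1}$.

Each level $i$ will have \emph{local} registers $L^i_1,\dots,L^i_k$ and \emph{global} registers $G^i_1,\dots,G^i_{k+2}$, all holding subsets of $V_i$. Only the registers of level $0$ are actually stored. The others are given by
\[
G^{i+1}_j=G^i_j\cap V_{i+1},\qquad
L^{i+1}_j=\{c\in V_{i+1}:\spare_i(c)\in G^i_j\}.
\]
Registers with index at most $q$ are never written. Since the images of the $\spare_i$ are disjoint, we can initialize these registers at level $0$ so that $L^i_1,\dots,L^i_q$ hold the advice for $S_i$, for all $i<d$ at once. These $2q$ sets are the parameters $\vec Y$.

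Each instruction $I$ at level $i+1$ can be carried out by a set program $\Pi_I$ at level $i$ that does not depend on $i$. This program decodes the operands into local registers and performs $I$ inside $V_{i+1}$. If $I$ is an assignment, it writes the result into the appropriate global register, on $V_{i+1}$ or on the image of $\spare_i$, and leaves all other global bits unchanged. An instruction mentions at most $2a$ registers. The number of local registers needed by $\Pi_I$ is therefore bounded independently of $k$, and we take $k$ to be this bound.

To execute $I$ at level $i+1$, we run $\Pi_I$ at level $i$ and execute each of its instructions recursively. At level $0$ instructions are executed directly in $\mA$. By induction on the level, every execution terminates and has the prescribed effect on the registers of its level. It may overwrite the local work registers of lower levels, but those hold nothing between two instructions of the level in question.

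The recursion stack contains one program counter for each of at most $1+\log n$ levels. It has $O(\log n)$ bits and fits into a fixed number of counters. A configuration thus consists of a fixed number of sets and counters, and the step relation is definable. One application of $\TC$ defines the result of running a fixed set program at a level $i$ given by a counter.

Passing arguments in $G_{k+1}$ and $G_{k+2}$, we define membership in $V_i$, the groups of $S_i$ and the order of their cells. The depth $d$ is the first level with a single element, and cell numbers are definable by another $\TC$. For the intended parameters this defines the contraction tree, which is a skeleton by Lemma~\ref{lem:skeleton}. For arbitrary parameters the formulas define some relations on pairs $(i,x)$. That they describe a tree of the required form satisfying (S1) and (S2) is expressed directly, using $\TC$ for ancestors and counting for (S1).
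\end{proof}

\subsection{The ordered copy}

Call $\vec Y$ \emph{good} if it yields a skeleton. Let $\omega$ be the number of leaf addresses of this skeleton, and put $s=\omega+\lceil\log(n+1)\rceil$. For a fixed $t\geq a$, the \emph{summary} of the skeleton lists, in lexicographic order, the leaf addresses, the numbers $m_i(\alpha)$, and the patterns of $t$-tuples of leaves with their atomic types.

There are at most $\omega^t(d+1)^{t^2}$ patterns, so the summary is a string of length polynomial in $s$. The lexicographic order on addresses is definable, and a $\TC$ numbers the addresses by counters. Hence the summary is definable from $\vec Y$.

\begin{lemma}\label{lem:summary}
For good $\vec Y$, every property of the summary and finitely many counters that is decidable in $\NSPACE(s)$ is definable from $\vec Y$.
\end{lemma}
\begin{proof}
Compare pairs of sets $(X,X')$ first by the set of addresses occurring in $X$, lexicographically, and then by $|X'|$. This preorder has $2^\omega(n+1)$ classes. Apply Lemma~\ref{lem:transfer}.
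\end{proof}

\begin{theorem}\label{thm:canon}
For every vocabulary $\tau$ there are $\MSOTC$-formulas $\varphi_R$, for $R\in\tau$, which in every $\tau$-structure $\mA$ define an isomorphic copy of $\mA$ on $\{0,\dots,n-1\}$. Numbers are represented by cardinalities of sets. The formulas have no parameters, so isomorphic structures receive the same copy.
\end{theorem}
\begin{proof}
Let $\vec Y$ be good. Since $\prod_i m_i(\alpha)\leq n$, a code~\eqref{eq:code} can be written with $O(\log n)$ bits, as the index of $\alpha$ and a mixed-radix number. List the $n$ codes in order. The pattern of a tuple is read off from its codes, and the summary gives its atomic type. This describes a copy of $\mA$ on $\{0,\dots,n-1\}$ whose relations are computable from the summary in space $O(\log n)$. By Lemma~\ref{lem:summary} they are definable from $\vec Y$.

We can compare the copies given by two good parameter tuples lexicographically. Quantifying over good parameters, we define the least copy. Theorem~\ref{thm:fvv} removes the counters.
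\end{proof}

\section{Complexity of MSO(TC) without order}\label{sec:complexity}

For a subgroup $\Gamma$ of $\Aut(\mA)$, let $\mQ_k(\mA,\Gamma)$ be the following structure. Its elements are the $\Gamma$-orbits of tuples $(X_1,\dots,X_k)$ of sets. A binary relation $E_i$ joins two orbits if they have members differing at most in $X_i$. Unary predicates record whether $X_i\subseteq X_j$, whether $X_i$ is a singleton, and whether given sets are singletons whose elements form a tuple in a given relation of $\mA$.

Put $\mQ_k(\mA)=\mQ_k(\mA,\Aut(\mA))$. Its size $N_k(\mA)$ is the number of non-isomorphic expansions of $\mA$ by $k$ sets. For $k\geq1$ we have $N_k(\mA)>n$. This quotient plays the role of the Abiteboul--Vianu quotient for fixpoint logics~\cite{AV}.

\begin{lemma}\label{lem:quotient}
For every $\MSOTC$-sentence $\varphi$ there are a number $k$ and an $\FOTC$-sentence $\varphi^*$ such that, for all $\mA$ and $\Gamma$, we have $\mA\models\varphi$ if and only if $\mQ_k(\mA,\Gamma)\models\varphi^*$.
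\end{lemma}
\begin{proof}
Treat element variables as singletons. Rename variables so that those bound by a $\TC$ differ from its arguments, and call all the variables $X_1,\dots,X_k$. We translate each subformula into a property of orbits.

If $E_i(p,p')$ holds, then every member of $p$ can be turned into a member of $p'$ by changing $X_i$. So reassigning $X_i$ corresponds to an $E_i$-step, which handles quantifiers. For $[\TC_{\vec X,\vec X'}\psi](\vec Y,\vec Y')$, first reassign $\vec X$ so that it equals $\vec Y$. Then, one or more times, reassign $\vec X'$ so that $\psi$ holds and reassign $\vec X$ so that it equals $\vec X'$. Finally test $\vec X=\vec Y'$. The repetition is a transitive closure on orbits.
\end{proof}

\begin{theorem}\label{thm:capture}
The following hold over every vocabulary.
\begin{enumerate}
\item Every query decidable in nondeterministic space $O(\log N_k(\mA))$, for some $k\geq1$, is definable in $\MSOTC$. In particular, every $\NL$ query is.
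\item A query is definable in $\MSOTC$ if and only if, for some $k\geq1$, an $\NL$ machine decides it when given $\mQ_k(\mA)$ in place of $\mA$.
\item Let $c$ be a constant. On the structures with $|\Aut(\mA)|\leq c^n$, the logic $\MSOTC$ captures $\NSPACE(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:canon} to the expansions $(\mA,X_1,\dots,X_k)$ and compare their copies lexicographically. This defines a total preorder whose classes are exactly the elements of $\mQ_k(\mA)$. The first claim follows from Lemma~\ref{lem:transfer}, with the canonical copy of $\mA$ as the input string. The relations of $\mQ_k(\mA)$ are definable as well, so the second claim follows from Lemmas~\ref{lem:transfer} and~\ref{lem:quotient}.

For the third claim, $N_k(\mA)\geq 2^{kn}/c^n\geq2^n$ when $k$ is large enough, so the first claim applies. Conversely, take $\Gamma$ trivial in Lemma~\ref{lem:quotient}. The resulting structure has $2^{kn}$ elements and relations computable in space $O(n)$, so $\varphi^*$ can be evaluated in $\NSPACE(n)$.
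\end{proof}

\section{MSO(TC) and fixpoint logic}\label{sec:fix}

Bisimilarity is $\mathrm P$-complete~\cite{BGS}, so we cannot expect it to be in $\NL$. To use Lemma~\ref{lem:summary} we need to decide it with a constant number of bits per state. Storing a partition of $n$ states takes about $n\log n$ bits, so a different algorithm is required.

\subsection{Bisimilarity in sublinear space}

Let $(V,E)$ be a directed graph with $n$ states, given in some order. We assume that $n$ is large, and $\tO$ hides powers of $\log n$. Write $\Diamond D$ for the set of states with an edge into $D$. Let $P_0=\{V\}$. \emph{Round $j$} produces $P_j$ by dividing each class of $P_{j-1}$ according to membership in the sets $\Diamond D$, for $D\in P_{j-1}$. The classes of $P_n$ are the bisimilarity classes.

We name the classes following the usual smaller-half principle~\cite{PT}. An undivided class keeps its name. When a class $D$ is divided in round $j$, a largest part $H$ is its \emph{heir} and keeps the name; ties are broken by least elements. Every other part $D'$ receives the new name $(j,\min D')$, and its states \emph{move}. A state moves at most $\log n$ times. Let $\lambda_j(x)$ be the name of the class of $x$ in $P_j$, and put $\lambda_j=\lambda_0$ for $j<0$. Given an oracle for $\lambda_{j-1}$, one can compute $\lambda_j(x)$ in space $O(\log n)$.

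For a divided class $D$ with heir $H$, put $\Lost(D)=\Diamond D\setminus\Diamond H$. The \emph{tests} of round $j\geq1$ are the sets $\Diamond D'$ for its newly named parts $D'$ and, for each class $D$ that it divides, either one of $\Diamond H$ and $\Lost(D)$. States in the same class of $P_j$ already agree on $\Diamond D$ for all $D\in P_{j-1}$. Hence round $j+1$ separates them exactly when they differ on a test of round $j$.

Put $L=\lceil n^{0.005}\rceil$, $W=\lceil n^{0.65}\rceil$ and $\theta=n^{0.7}$. We make no attempt to optimize these exponents. Round $j$ is \emph{exceptional} if one of the following holds.
\begin{enumerate}
\item[(E1)] More than $n^{0.01}$ states move in round $j$.
\item[(E2)] More than $\theta$ states move in rounds $j-2W+1,\dots,j$.
\item[(E3)] Round $j$ divides a class $D$ for which both $H$ and $\Lost(D)$ have more than $n^{0.6}$ states.
\item[(E4)] Round $j$ divides a class $D$ whose name once belonged to a class of size above $n^{0.9}$, and more than $n^{0.9}$ states of $\Diamond(D\setminus H)$ have at most $\theta$ edges into $D$.
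\end{enumerate}

\begin{lemma}\label{lem:exceptional}
There are $\tO(n^{0.99})$ exceptional rounds.
\end{lemma}
\begin{proof}
There are at most $n\log n$ moves. So (E1) holds $\tO(n^{0.99})$ times and (E2) holds $\tO(nW/\theta)=\tO(n^{0.95})$ times. For the same reason, at most $1+(n\log n)/m$ names ever belong to a class of size above $m$.

For a fixed name, the sets $\Lost(D)$ from different rounds are disjoint. Thus (E3) holds at most $n^{0.4}$ times for each of $\tO(n^{0.4})$ names. For a fixed name, a state is counted in (E4) at most $\theta$ times, since each time it loses one of its at most $\theta$ edges into the class of that name. Thus (E4) holds at most $n\theta/n^{0.9}=n^{0.8}$ times for each of $\tO(n^{0.1})$ names.
\end{proof}

A \emph{block} consists of the rounds $i+1,\dots,i+L$, where $i$ is a multiple of $L$. It is \emph{regular} if $i>0$ and none of the rounds $i,\dots,i+L$ is exceptional. Fix a block and put $\lambda=\lambda_{i-W}$. We call the classes of $\lambda$ \emph{old}. For $i\leq j\leq i+L$, let $Y_j=\{x:\lambda_j(x)\neq\lambda(x)\}$. The \emph{record} of round $j$ lists
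\[
(x,\lambda(x),\lambda_{j-1}(x),\lambda_j(x))\qquad\text{for }x\in Y_j.
\]
Every class of $P_j$ is either a subset of $Y_j$, visible in the record, or the \emph{core} $C\setminus Y_j$ of an old class $C$. In a regular block, $|Y_j|\leq\theta$.

The next lemma advances the record through a block by putting questions about the old classes. Its point is that the questions are much shorter than $W$, although the answers may be long.

\begin{lemma}\label{lem:block}
There is a deterministic procedure $F$, with access to the graph, which takes $i$ and the record of round $i$, and either reports failure or correctly produces the records of the block. It does not fail on regular blocks. It uses space $\tO(n^{0.915})$, asks adaptive questions of total length $\tO(n^{0.615})$, and reads $\tO(n^{0.915})$ bits of the record and the answers. Each bit of an answer is computable from the question and the graph in space $O(\log n)$ with an oracle for $\lambda$.
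\end{lemma}
\begin{proof}
We describe the passage from round $j$ to round $j+1$. The size bounds that we mention hold in a regular block. The procedure reports failure if $i=0$, if a record has more than $\theta$ entries, or if any of these bounds is exceeded.

First we find the tests of round $j$. The record shows the at most $n^{0.01}$ states that moved, the new parts, and the names of the divided classes. Let $D$ be a divided class. If its name is not old, its heir $H$ is visible in the record. Otherwise $H$ is the core of an old class $C\supseteq D$, and we ask for $|C|$. If $|C|\leq n^{0.9}$, we ask for the members of $C$. In both cases we now know $H$ and can test membership in $\Lost(D)$. We list the smaller of these two sets, which has at most $n^{0.6}$ states because (E3) fails.

If $|C|>n^{0.9}$, we ask for the states of $\Diamond(D\setminus H)$ that have at most $\theta$ edges into $C$, each with its number of such edges. Because (E4) fails, there are at most $n^{0.9}$ of them. A state of $\Diamond(D\setminus H)$ is in $\Lost(D)$ exactly when all its edges into $C$ end in $Y_j$. So the answer and the record determine $\Lost(D)$, which we list. Here $|H|>n^{0.9}-\theta>n^{0.6}$, and therefore $|\Lost(D)|\leq n^{0.6}$. All tests are now described by lists with $O(n^{0.61})$ states in total.

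The \emph{signature} of a state is the set of tests containing it. In each old class choose a most frequent signature, breaking ties lexicographically, and call the states with other signatures \emph{deviant}. We send the description of the tests and ask for all deviant states, each with the name and size of its old class. Every set $C\setminus Y_{j+1}$ has a single signature, so there are at most $|Y_{j+1}|\leq\theta$ deviant states.

Classes inside $Y_j$ can now be divided directly, and a core without deviant states is not divided. For any other core, we know its deviant states with their signatures, and the number of its remaining states. So we know which cores are divided, and there are at most $n^{0.01}$ of them. For each of these we ask for the members of its old class $C$ if $|C|\leq n^{0.9}$. If $C$ is larger, the non-deviant part of the core has more than $n^{0.9}-2\theta>\theta$ states and is the heir. In either case we know all moving states and their new names, and so we have the next record.

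One round needs questions of length $\tO(n^{0.61})$ and answers of length $\tO(n^{0.91})$. Multiplying by $L$ gives the stated bounds. Signatures are recomputed when needed, so only these lists are stored. Each bit of an answer is found by a fixed number of nested loops over states and over positions of the question.
\end{proof}

\begin{theorem}\label{thm:space}
Bisimilarity on directed graphs with $n$ states is decidable in deterministic space $\tO(n^{0.995})$.
\end{theorem}
\begin{proof}
We compute $\lambda_j(x)$ recursively. For $j\leq0$ this is immediate. Otherwise we consider $F$ on the block containing $j$, which starts after round $i$. We extract from $F$ an outcome of $O(\log n)$ bits: failure, or the name $\lambda_j(x)$, or the information that $\lambda_j(x)=\lambda_{i-W}(x)$. In the last case we make one further recursive call. On failure we compute $\lambda_j(x)$ directly, by recursive calls for $\lambda_{j-1}$. It remains to find a bit of the outcome without putting the record or the answers on the recursion stack.

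Choose $m=\tO(n^{0.915})$ and $\ell=\tO(n^{0.615})$ according to Lemma~\ref{lem:block}. Let $u\in\{0,1\}^m$ be the record of round $i$, cut or padded to length $m$. Encode sequences of questions injectively as strings $\sigma\in\{0,1\}^\ell$. Let $\ans(\sigma)\in\{0,1\}^m$ be the concatenation of the correct answers in self-delimiting form, again cut or padded. It is zero if $\sigma$ encodes no sequence.

For $y,z\in\{0,1\}^m$, run $F$ on $y$ within its space bound, taking successive answers from $z$. Put $F_\sigma(y,z)=1$ if it halts, has asked exactly the questions $\sigma$, and gives the value $1$ to the desired bit. Otherwise put $F_\sigma(y,z)=0$. By induction over the questions, the run on $u$ and $\ans(\sigma)$ asks exactly $\sigma$ if and only if $\sigma$ is the sequence asked in the true run. So the desired bit equals $\sum_\sigma F_\sigma(u,\ans(\sigma))$.

We now use the identity of Cook and Mertz~\cite{CM}. Take a prime $p$ with $m+1<p=O(m)$. For a polynomial $\Phi$ over $\mathbb F_p$ of degree at most $m$, and arbitrary vectors $R$ and $v$,
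\[
\sum_{\alpha\neq0}\Phi(\alpha R+v)=-\Phi(v),
\]
because $\sum_{\alpha\neq0}\alpha^e=0$ for $0<e<p-1$. Let $\widehat F_\sigma$ be the multilinear extension of $F_\sigma$. Applying the identity in each of its two arguments shows that, for arbitrary $R,R'\in\mathbb F_p^m$, the desired bit is
\begin{equation}\label{eq:cm}
\sum_{\alpha\neq0}\ \sum_{\sigma}\ \sum_{\beta\neq0}
\widehat F_\sigma\bigl(\alpha R+u,\ \beta R'+\ans(\sigma)\bigr).
\end{equation}

All recursive calls share the two vectors $R$ and $R'$. We maintain the invariant that a call returns the correct value whatever they contain, and leaves them as it found them. We evaluate~\eqref{eq:cm} with the loops nested as written.
\begin{itemize}
\item For each $\alpha$, multiply $R$ by $\alpha$ and add $u$ one coordinate at a time. Each bit of $u$ is computed in space $O(\log n)$ by recursive calls for $\lambda_i$, $\lambda_{i-1}$ and $\lambda_{i-W}$. Run the inner loops, and then undo the changes to $R$ by recomputing $u$.
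\item For each $\sigma$ and $\beta$, multiply $R'$ by $\beta$ and add $\ans(\sigma)$ in the same way. This needs recursive calls only for $\lambda_{i-W}$. Add the value of $\widehat F_\sigma$ at the current vectors to a running total, and undo the changes to $R'$.
\end{itemize}
The value of $\widehat F_\sigma$ is computed by summing over all Boolean arguments. This makes no recursive calls and uses $\tO(m)$ bits of shared work space. The invariant follows by induction on $j$.

We finally bound the stack. A suspended call holds $O(\log n)$ bits, and in addition it holds $\sigma$ if it is inside the loop over $\sigma$. In that case it is waiting for a call whose round is smaller by at least $W$. So at most $n/W+1$ suspended calls hold a string $\sigma$. A call in a regular block calls only earlier blocks. Hence the stack has at most one call for each regular block and at most $L$ calls for each other block. By Lemma~\ref{lem:exceptional}, the total space is
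\[
\tO\bigl(n/L+Ln^{0.99}+\ell n/W+m\bigr)=\tO(n^{0.995}).
\]
Two states are bisimilar exactly when $\lambda_n$ gives them the same name.
\end{proof}

\subsection{Definability on unordered structures}

\begin{theorem}\label{thm:bisim}
There is an $\MSOTC$-formula $\varphi(x,y)$ that defines bisimilarity on all finite directed graphs.
\end{theorem}
\begin{proof}
Take good parameters for the graph with its two distinguished states. Form a graph on the $\omega$ leaf addresses, with an edge from $\alpha$ to $\beta$ if some state with address $\alpha$ has an edge to a state with address $\beta$. The addresses are the orbits of a group of automorphisms, so then every state with address $\alpha$ has such an edge. The map from states to addresses is therefore a bisimulation, and two states are bisimilar exactly when their addresses are.

The graph of addresses can be read off from the summary. By Theorem~\ref{thm:space}, bisimilarity in it is decidable in space $O(s)$. Apply Lemma~\ref{lem:summary} and quantify the good parameters existentially.
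\end{proof}

For $\LFP$ as a whole, the absence of an order makes a separation no easier.

\begin{theorem}\label{thm:lfp}
The inclusion of $\LFP$ in $\MSOTC$ holds on all finite structures, over all vocabularies, if and only if it holds on all ordered structures. In particular, its failure would imply $\NL\neq\mathrm P$.
\end{theorem}
\begin{proof}
Assume the inclusion on ordered structures. There $\LFP$ captures $\mathrm P$ by the Immerman--Vardi theorem~\cite{Immerman}. So, by Theorem~\ref{thm:capture}, every polynomial-time property of ordered structures with $s$ elements is in $\NSPACE(s)$.

Let $\varphi$ be an $\LFP$-sentence. By increasing arities we may assume that its fixpoints have no element parameters. Let $t\geq a$ bound its number of element variables, and take a skeleton of $\mA$ given by good parameters. Every relation arising in the evaluation of $\varphi$ is invariant under automorphisms, and can thus be represented by a set of patterns of $t$-tuples. A pattern satisfies $\exists x_i\psi$ exactly when $\psi$ holds for some listed pattern that agrees with it outside coordinate $i$. Hence $\varphi$ can be evaluated from the summary in time polynomial in $s$.

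The summary can be written as a relation of fixed arity on an ordered set of size $s$. By assumption the evaluation is in $\NSPACE(s)$, and Lemma~\ref{lem:summary} applies. The last assertion follows from Theorem~\ref{thm:capture}(1).
\end{proof}

\section{Order-invariant MSO}\label{sec:inv}

A sentence that uses an additional linear order is \emph{order-invariant} if, on every finite structure, its truth does not depend on the order chosen. Over every vocabulary, some $\MSOTC$ query is not definable in order-invariant $\MSO$~\cite{FVV}. We consider the opposite inclusion.

\subsection{Inclusions}

\begin{corollary}\label{cor:inv}
Order-invariant $\FOTC$ is contained in $\MSOTC$ on all finite structures. Order-invariant $\MSO$ is contained in $\MSOTC$ on the structures with $|\Aut(\mA)|\leq c^n$, for every constant $c$. If $\NL=\mathrm{NP}$, this inclusion holds on all finite structures.
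\end{corollary}
\begin{proof}
Order-invariant $\FOTC$ queries are in $\NL$. Order-invariant $\MSO$ queries are decidable in space $O(n)$. They also lie in the polynomial hierarchy, which equals $\NL$ if $\NL=\mathrm{NP}$. Apply Theorem~\ref{thm:capture}.
\end{proof}

The unary inclusion of~\cite{FVV} is another special case of Theorem~\ref{thm:capture}. An ordered unary structure is a word, so by B\"uchi's theorem its $\MSO$ properties are regular, and hence in $\NL$.

\subsection{A conditional separation on higher arities}

We use grids with interchangeable columns, similar to those with which Ganzow and Rubin~\cite{GR} separated order-invariant $\MSO$ from $\MSO$ with modular counting. We index the columns by nested binary counters in the style of Stockmeyer.

\begin{theorem}\label{thm:inv}
Let $\tau$ contain a symbol of arity at least two. If order-invariant $\MSO$ is contained in $\MSOTC$ on all finite $\tau$-structures, then $\mathrm{NEXP}=\mathrm{PSPACE}$.
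\end{theorem}
\begin{proof}
By repeating a coordinate and leaving the other relations empty, we may work with directed graphs. By padding, it suffices to put into $\mathrm{PSPACE}$ every binary language $K$ whose words have lengths $s=2^b$, with $b\geq1$, and which is accepted by a nondeterministic one-tape machine in time $2^s$.

For a word $w=w_0\cdots w_{s-1}$, define a graph $\mA_w$ with four kinds of vertices.
\begin{itemize}
\item There are $b$ \emph{rows}, on which the edges form a reflexive linear order.
\item There are $m=(s2^s)^2$ \emph{columns}.
\item For each row and column there is an \emph{entry}, with an edge from the column and an edge to the row.
\item For each $p$ with $w_p=1$ there is a \emph{marker}, with edges from the rows corresponding to the ones in the binary expansion of $p$.
\end{itemize}
The class of graphs of this form, with arbitrary $b,m\geq1$ and arbitrary markers, is first-order definable. In such a graph every permutation of the columns extends to an automorphism. A sentence that tests membership in this class, and uses the additional order only between columns, is therefore order-invariant.

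Number the columns by that order. A set of entries writes a $b$-bit number in each column, and a first-order condition says that column $j$ holds $j\bmod s$. This cuts the columns into segments of length $s$ and identifies corresponding positions in different segments. A set of columns now writes an $s$-bit number in each segment, and a first-order condition says that segment $h$ holds $h\bmod 2^s$. With these two sets we can define the relation $j'=j+s2^s$: column $j'$ is the next column with the same position in a segment holding the same number.

The columns of $\mA_w$ thus form a square grid of side $s2^s$. Its first $s$ points can read $w$ from the markers, and $\MSO$ can guess an accepting computation on the grid. We obtain an order-invariant sentence that holds in $\mA_w$ exactly when $w\in K$.

Suppose that it is equivalent to an $\MSOTC$-sentence $\varphi$. Apply Lemma~\ref{lem:quotient} with $\Gamma$ the group of column permutations. A $k$-tuple of sets can meet a column and its entries in $2^{k(b+1)}=(2s)^k$ ways. Its orbit is determined by the number of columns met in each way, and by its restriction to the rows and markers. So the elements of $\mQ_k(\mA_w,\Gamma)$ have descriptions of length polynomial in $s$. The relations are decidable from these descriptions in polynomial time; in particular, $E_i$ holds when the descriptions agree after $X_i$ is forgotten. Hence $\varphi^*$ can be evaluated in nondeterministic polynomial space, and $K\in\mathrm{PSPACE}$ by Savitch's theorem.
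\end{proof}

\section{Conclusion}\label{sec:concl}

Although $\MSOTC$ cannot order every structure, it can always define an ordered copy, and it can compute on that copy with as much memory as the symmetries of the structure allow. The following questions remain.

\begin{enumerate}
\item The exact characterization in Theorem~\ref{thm:capture}(2) takes the quotient as input. Does the converse of Theorem~\ref{thm:capture}(1) hold for ordinary encodings of all structures? We have proved it only when there are at most exponentially many automorphisms.

\item We have not decided unconditionally whether $\LFP$ or order-invariant $\MSO$ is contained in $\MSOTC$. A separation would imply $\NL\neq\mathrm P$ or $\NL\neq\mathrm{NP}$, respectively. Theorem~\ref{thm:lfp} turns the first inclusion into a statement about ordered structures. Is there a natural complexity-theoretic statement equivalent to the second?

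\item Theorem~\ref{thm:space} uses the fact that partition refinement moves each state only logarithmically often. Is the simulation preorder, whose approximations are not partitions, also definable in $\MSOTC$?
\end{enumerate}

\end{document}
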